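\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\D{{\mathcal D}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\RG{{\mathbb R}\Gamma}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\begin{document}
\title[Categorical entropy and topological pressure]{On the categorical entropy and the topological pressure for proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
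\begin{abstract}
Kikuta and Takahashi identified the categorical entropy of a surjective endomorphism of a smooth complex projective variety with its topological entropy. We remove the hypotheses of smoothness, projectivity and surjectivity: for every endomorphism of a proper scheme over $\CC$, both entropies equal the logarithm of the spectral radius on singular cohomology. In particular, the Kikuta--Takahashi conjecture holds for pull-back functors on all smooth proper varieties. Moreover, we show that the entropy function of a pull-back twisted by an arbitrary perfect complex is a topological pressure, and we compute it in terms of periodic subvarieties.
\end{abstract}
\maketitle

\section{Introduction}
An endomorphism $f$ of a proper scheme $X$ over $\CC$ has two entropies. One is the topological entropy $h_{top}(f)$ of the induced self-map of the compact space $X(\CC)$. The other is the entropy $h_t(\LL f^*)$, in the sense of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, of the pull-back functor on perfect complexes. The latter is a function of $t\in\RR$, and its value at $0$ is denoted by $h_{cat}(f)$.

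If $X$ is smooth and projective, the theorem of Gromov--Yomdin \cite{Gro1,Gro2,Yom} says that $h_{top}(f)=\log r(f)$, where $r(f)$ is the spectral radius of $f^*$ on cohomology. Gromov's half of the proof uses a K\"ahler form, and it fails for general compact complex manifolds: a translation of a compact quotient of ${\rm SL}_2(\CC)$ can have positive entropy.

For smooth projective $X$, the equality $h_{cat}(f)=h_{top}(f)$ was obtained in \cite{DHKK} under a condition on eigenvalues, and by Kikuta--Takahashi for all surjective $f$ (Theorem~5.5 in \cite{KT}). Ouchi extended the algebraic part of their theorem to all algebraically closed fields \cite{Ouc}, and Fan--Fu--Ouchi gave a polynomial refinement \cite{FFO}. These proofs apply a vanishing theorem to a generator made of ample invertible sheaves. For singular local rings, related entropies are studied in \cite{MM,MT}.

Kikuta--Takahashi also conjectured that, on a smooth \emph{proper} variety, a Fourier--Mukai functor $F$ acting invertibly on Hochschild homology satisfies $h_0(F)=\log\rho(H\!H_\bullet(F))$, where $\rho$ is the spectral radius (Conjecture~5.3 in \cite{KT}). A numerical lower bound always holds \cite{KST}. The conjecture fails in general \cite{Fan1,Ouc}, and it has recently been proved for autoequivalences of abelian varieties \cite{Fan2,Yos}. To our knowledge, the case $F=\LL f^*$ was open for non-projective varieties.

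We prove three theorems. In the first one, $X$ may be singular, reducible, non-reduced and non-projective, and $f$ need not be surjective.
\begin{thm*}[Theorem~\ref{main1}]
For every endomorphism $f$ of a non-empty proper scheme over $\CC$ and every $t\in\RR$,
\[
h_t(\LL f^*)=h_{top}(f)=\log r(f).
\]
\end{thm*}
\begin{thm*}[Theorem~\ref{main2}]
Let $f$ be a surjective endomorphism of a smooth proper variety over $\CC$, and $[\LL f^*]$ its action on the numerical Grothendieck group. Then
\[
h_{cat}(f)=\log\rho(H\!H_\bullet(\LL f^*))=\log\rho([\LL f^*]).
\]
\end{thm*}
The third theorem gives a dynamical meaning to the variable $t$. We have not found it in the literature even for $X=\PP^1$.
\begin{thm*}[Theorem~\ref{main3}]
Let $f$ be an endomorphism of a non-empty proper scheme $X$ over $\CC$ and $E$ a perfect complex on $X$. Then
\[
h_t(E\otimes^\LL\LL f^*)=\sup_\mu\Big(h_\mu(f)+\int\log\sum_i\dim H^i(E\otimes^\LL k(x))\,e^{-it}\,d\mu(x)\Big),
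\]
where $\mu$ runs over the invariant Borel probability measures on $X(\CC)$.
\end{thm*}
A proper scheme may carry no non-trivial invertible sheaf, so the positivity arguments above have to be replaced. On the categorical side, we bound cohomology by an asymptotic version defined with the Frobenius morphism, which is birationally invariant and additive in cycles. On the topological side, we use a Hermitian form which is not closed, and we control the resulting error in dimension $l$ by the volume growth in dimension $l+1$.

Section~2 fixes notations. In Section~3 we recall the entropy of endofunctors and prove the estimates needed to compute it on a proper scheme. Section~4 treats dynamical degrees, volumes and pressure. The results are stated in Section~5 and proved in Section~6.

\section{Notations}
Schemes are separated and of finite type over $\CC$ unless otherwise stated. Varieties are integral and subvarieties are closed. We fix a non-empty proper scheme $X$ of dimension $d$, a morphism $f:X\to X$ and a real number $t$. Constants $c,C$ may depend on $t$ and may change from line to line.

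We write $\Perf(X)\subset\D^b(X)$ for the categories of perfect and of bounded coherent complexes. The symbols $\D^{\le m},\D^{\ge m}$ refer to the cohomology sheaves $\cH^j$, and $\langle M\rangle$ is the thick subcategory generated by $M$. The functors $g^*,g_*,\otimes$ on complexes are derived. For a complex $V$ of vector spaces, a perfect complex $E$ and a point $x$, not necessarily closed, put
\[
|V|:=\sum_i\dim H^i(V)\,e^{-it},\qquad \beta(E,x):=|E\otimes k(x)|.
\]
The function $\beta(E,-)$ is Zariski upper semicontinuous, takes finitely many values, and is multiplicative in $E$.

A \emph{model} of a proper variety $Z$ is a birational morphism $Y\to Z$ with $Y$ smooth and projective. We use the following standard facts. The first two hold over any field.
\begin{itemize}
\item[(F1)] $\Perf(X)$ has a split-generator $G$, and exterior products of split-generators are split-generators (Section~3 in \cite{BV}). On a projective scheme $Y$ there is a split-generator $G_Y$ of $\Perf(Y)$ which is a sum of ample invertible sheaves (Theorem~4 in \cite{Orl}).
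\item[(F2)] A coherent sheaf has a finite filtration whose quotients are ideal sheaves on subvarieties. Hence the objects of $\D^b(X)$ with support of dimension $\le k$ are split-generated by the objects $\pi_*\OO_Y$, where we take one birational morphism $\pi:Y\to Z$ from a projective variety for each subvariety $Z$ of dimension $\le k$.
\item[(F3)] A proper morphism which is an isomorphism over a dense open set $U$ is dominated by a blow-up with centre disjoint from $U$ (5.7.12 in \cite{RG}). By Chow's lemma, a reduced proper scheme therefore has a projective blow-up with nowhere dense centre.
\end{itemize}

To define degrees on a proper scheme $V$, partition it into finitely many locally closed pieces and immerse each piece into a projective space. The \emph{degree} $\deg W$ of a subvariety $W$ is the degree of the closure of its generic point in the corresponding projective space. We extend it linearly to cycles. By \emph{B\'ezout's inequality} we mean that the degrees of the irreducible components of an intersection of projective varieties sum to at most the product of their degrees (Example~12.3.1 in \cite{Ful}).
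\begin{lem}\label{degree}
For a morphism $g:V'\to V$ of proper schemes there is $C$ such that $\deg g_*W\le C\deg W$ for all effective cycles $W$. In particular, $\deg$ is independent of the choices up to a bounded factor.
\end{lem}
\begin{proof}
Refine the partition of $V'$, keeping the immersions, so that each piece is mapped into one piece of $V$ by forms of degree $\le c$ with no common zero on it. This does not change degrees. Pulling back a general linear subspace, we get $\deg g_*W\le c^{\dim W}\deg W$ from B\'ezout's inequality.
\end{proof}

\section{Entropy of endofunctors}
\subsection{Complexity and cohomology}
\begin{defn}[Section~2 in \cite{DHKK}]
The \emph{complexity} $\delta_t(M,N)$ is the infimum of $\sum_je^{n_jt}$ over all presentations of an object $N\oplus N'$ as an iterated extension of objects $M[n_j]$. The \emph{entropy} of an exact endofunctor $F$ of $\Perf(X)$ is
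\[
h_t(F):=\lim_{n\to\infty}\frac1n\log\delta_t(G,F^nG)\in[-\infty,\infty).
\]
\end{defn}
The limit exists and is independent of $G$, and $h_t(F^m)=mh_t(F)$. The function $\delta_t(G,-)$ is subadditive on exact triangles. For $P\in\Perf(X)$ and $M\in\D^b(X)$, the definition gives
\begin{equation}\label{easy}
|\RG(M\otimes F^nP)|\le|\RG(M\otimes G)|\,\delta_t(G,P)\,\delta_t(G,F^nG).
\end{equation}
For smooth $X$, a converse is proved in \cite{DHKK} using that the diagonal is perfect. In general we have the following.
\begin{prop}\label{complexity}
There exist a finite disjoint union $Y$ of smooth projective varieties, a morphism $\pi:Y\to X$, an object $S\in\Perf(Y)$ and a constant $C$ such that
\[
\delta_t(G,P)\le C\ell^C\,|\RG(Y,S\otimes\pi^*P)|
\]
for every $P\in\Perf(X)$ whose cohomology sheaves lie in an interval of length $\ell\ge1$.
\end{prop}
\begin{proof}
By (F2), choose $\pi$ with $\OO_X\in\langle\pi_*\OO_Y\rangle$. Put $S:=G_Y^\vee\otimes\omega_Y[\dim Y]$ on each component, $H:=\pi_*G_Y$, and $b_i(K):=\dim\Hom(K,H[-i])$ for $K\in\D^b(X)$. For perfect $P$, Serre duality gives $b_i(P)=\dim H^i(Y,S\otimes\pi^*P)$. We write $\|P\|:=\sum_ib_i(P)e^{-it}$. Let $D(\ell)\in[0,\infty]$ be the least constant such that $\delta_t(G,P)\le D(\ell)\|P\|$ for all $P$ as in the statement. In this proof, constants never depend on $P$ or on the integer $m$.

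We have $b_i(K)=0$ if $K\in\D^{\le m}$ and $i>m$. By the Auslander--Buchsbaum formula, a perfect complex $Q\in\D^{\ge m}$ is locally a complex of free modules in degrees $\ge m-d$. Hence
\begin{equation}\label{van}
\Hom(Q,K)=0\qquad(Q\in\Perf(X)\cap\D^{\ge m},\ K\in\D^{\le m-2d-1}).
\end{equation}
An \emph{$H$-tower of height $r$} is an iterated extension of $r$ \emph{layers}, each a finite direct sum of objects $H[-i]$. We call these summands \emph{cells of degree $i$}. We define $G$-towers in the same way. A tower is \emph{dominated by $P$} if it has at most $c\sum_{|j-i|\le c}b_j(P)$ cells of degree $i$, for every $i$.

\smallskip
\emph{Step 1. Every perfect $P$ is a summand of an $H$-tower of a fixed height $r$ dominated by $P$.}
Since $\OO_{\Delta_Y}\in\langle S\boxtimes G_Y\rangle$, the object $\pi^*P$ is obtained from $\bigoplus_iG_Y[-i]^{\oplus b_i(P)}$ by a fixed finite sequence of shifts, cones and summands. Likewise $P$ is obtained from $\pi_*\pi^*P=P\otimes\pi_*\OO_Y$. Taking summands can be postponed to the end.

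\smallskip
\emph{Step 2. $D(\ell)<\infty$.}
Let $N\ge1$. By Theorem~4.1 in \cite{LN}, there is a morphism $\K\to\OO_{\Delta_X}$ from a perfect complex on $X\times X$ whose cone lies in $\D^{\le-N-d}$. Add to $\K$ a large odd shift of itself, so that its class in $K_0$ vanishes. By Thomason's classification of dense subcategories (Theorem~2.1 in \cite{Tho}), $\K$ is then an iterated extension of shifts of $G\boxtimes G$. The Fourier--Mukai functors give exact triangles
\[
\Psi_NK\to K\to\Omega_NK\qquad(K\in\D^b(X)).
\]
Here $\Omega_N\D^{\le m}\subset\D^{\le m-N}$, and $\Psi_NK$ is a $G$-tower whose layers are fixed shifts of $G\otimes\RG(G\otimes K)$. By Step~1, $\Psi_NP$ is dominated by $P$, with constants depending on $N$. If $N>\ell+2d$, then $P\to\Omega_NP$ vanishes by \eqref{van}, so $P$ is a summand of $\Psi_NP$.

\smallskip
\emph{Step 3. There is $c_0$ such that, for every perfect $P$ and every $m$, there is a triangle $Q\to P\to R$ in $\Perf(X)$ with $Q\in\D^{\ge m-c_0}$ and $R\in\D^{\le m}$.}
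(This is a form of approximability, cf.\ \cite{Nee}.) First, a $G$-tower $T$ of bounded height has a \emph{truncation at $m$}, that is, a triangle $Q\to T\to R$ in which $R\in\D^{\le m}$ and $Q$ is a $G$-tower made of some of the cells of $T$ of degree $\ge m-c$. This is clear for one layer. For an extension $T'\to T\to T''$, truncate $T''$ at $m$. Then truncate $T'$ at a level which is lower by a constant, chosen so that $\Hom(Q'',R'[1])=0$ by \eqref{van}, and apply the $3\times3$ lemma.

If $P\in\D^{\le n}$, truncate $\Psi_1P$ at $n-1$. The cone of the composite $Q\to\Psi_1P\to P$ is perfect and lies in $\D^{\le n-1}$. Repeating this until we reach $m$ proves the claim.

\smallskip
\emph{Step 4. For every perfect $P$ and every $m$, there is a triangle $P'\to P\oplus P[-1]\to P''$ in $\Perf(X)$ with $P'\in\D^{\ge m-c}$, $P''\in\D^{\le m+c}$ and $\|P'\|+\|P''\|\le C\|P\|$.}
Take $Q\to P\xrightarrow{u}R$ as in Step~3. By Step~1, $R$ is a summand of an $H$-tower of height $r$ whose cells have degrees in a finite set $I$ of integers $\le m+c$. Put $P_0:=P$ and define triangles
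\[
P_{j+1}\to P_j\to\bigoplus_{i\in I}H[-i]^{\oplus b_i(P_j)},
\]
where the second arrow is the universal one. Every morphism from $P_j$ to a layer of the tower vanishes on $P_{j+1}$. By induction on the height (the ghost lemma), $P_r\to P\to R$ is zero. Thus $u$ factors as $P\xrightarrow{a}M\xrightarrow{b}R$, where $M$ is the cone of $P_r\to P$. The object $M$ is an $H$-tower whose layers are the above direct sums, so $M\in\D^{\le m+c}$.

Put $\nu:=e^{mt}\|P\|$. Note that $b_i(H[-i'])=0$ for $i'<i-c$. By induction on $j\le r$, it follows that for each fixed $s$ we have $b_i(P_j)=O(\nu)$ when $|i-m|\le s$. Therefore, for each fixed $s$, the tower $M$ has $O(\nu)$ cells of degree $\ge m-s$, and both $b_i(M)$ and $\dim H^i(X,G\otimes M)$ are $O(\nu)$ for $i\ge m-s$.

Let $m':=m-c_0-2d-1$, and fix a constant $N$ with $\Omega_NM\in\D^{\le m'}$. Let $Q_1\to\Psi_NM$ be a truncation at $m'$, and form the triangle
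\[
Q_1\to M\xrightarrow{\varepsilon}M'.
\]
Then $M'\in\D^{\le m'}$, and $Q_1$ is a $G$-tower with $O(\nu)$ cells, all of degree in $[m-c,m+c]$. Since $\Hom(Q,M')=0$ by \eqref{van}, we have $\varepsilon a=wu$ for some $w:R\to M'$. Put $\psi:=\varepsilon-wb$, so that $\psi a=0$, and form the triangle
\[
M'[-1]\xrightarrow{\partial}P''\to M\xrightarrow{\psi}M'.
\]
In $\D^b(X)/\Perf(X)$ the morphism $\varepsilon$ is invertible and $wb$ is zero. Hence $P''$ is perfect. Clearly $P''\in\D^{\le m+c}$. Lift $a$ to $a':P\to P''$, put
\[
v:=\big(a',\ \partial\circ(\varepsilon a)[-1]\big):P\oplus P[-1]\to P'',
\]
and let $P'[1]$ be the cone of $v$.

For $j\le m-c$, both $\cH^j(u)$ and $\cH^j(\varepsilon)$ are invertible. On $\cH^j(M)$ we then have $\varepsilon^{-1}\psi=1-au^{-1}b$, where $au^{-1}b$ is a projector onto the image of $a$. So $a$ and $\varepsilon a$ identify $\cH^j(P)$ with the kernel and the cokernel of $\cH^j(\psi)$, respectively. It follows that $\cH^j(v)$ is invertible for $j\le m-c$, and hence $P'\in\D^{\ge m-c}$.

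Finally, choose the constant $s$ large. For $i<m-s$ we have $b_i(P'')=b_i(P\oplus P[-1])$, by \eqref{van} applied to $P'$. For $i>m+s$ we have $b_i(P'')=0$. For $|i-m|\le s$ we have $b_i(P'')=O(\nu)$, by the estimates for $M$ and $Q_1$. Thus $\|P''\|\le C\|P\|$, and the triangle gives the same bound for $P'$.

\smallskip
Apply Step~4 with $m$ in the middle of the interval. The cohomology sheaves of $P'$ and of $P''$ then lie in intervals of length $\ell/2+c$. So $D(\ell)\le C\,D(\ell/2+c)$, and Step~2 shows that $D$ grows at most polynomially.
\end{proof}

\subsection{Asymptotic cohomology}
Consider first a proper scheme $V$ over an algebraically closed field of characteristic $p>0$, with absolute Frobenius $\phi$. For $q=p^e$ and $K\in\Perf(V)$, put $K^{[q]}:=(\phi^e)^*K$. For a subvariety $W$ of dimension $k$, define
\[
\gamma(W,K):=\limsup_{e\to\infty}q^{-k}\,|\RG(\OO_W\otimes K^{[q]})|,
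\]
and extend this linearly to effective $k$-cycles. The definition is modelled on Dutta multiplicities \cite{Dut} and on asymptotic cohomological functions \cite{Kur}.

If $Y$ is projective of dimension $\le k$ and $K\in\Perf(Y)$, then
\[
|\RG(K^{[q]})|\le\delta_t(G_Y,K)\,|\RG(G_Y^{[q]})|=O(q^k).
\]
By (F2), $|\RG(M\otimes K^{[q]})|=O(q^k)$ for every $K\in\Perf(V)$ and every $M\in\D^b(V)$ with support of dimension $\le k$. So objects with smaller support are negligible. If such an $M$ is a sheaf with associated $k$-cycle $[M]$, the filtration in (F2) gives
\begin{equation}\label{cycle}
\limsup_{e\to\infty}q^{-k}|\RG(M\otimes K^{[q]})|\le\gamma([M],K).
\end{equation}
Let $g:V'\to V$ be a morphism of proper schemes and $W\subset V'$ a subvariety. Applying the above to the cohomology sheaves of $g_*\OO_W$, we obtain
\begin{equation}\label{push}
\gamma(W,g^*K)\le\gamma(g_*W,K).
\end{equation}
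Equality holds if $W\to g(W)$ is birational, since the cone of $\OO_{g(W)}\to g_*\OO_W$ is then negligible.

Now return to $\CC$. Consider pairs $s=(R,\mathfrak m)$, where $R\subset\CC$ is a finitely generated ring and $\mathfrak m$ is a maximal ideal of $R$. The conditions $R\supset R_0$ define a filter on the set of pairs. Any finite collection of schemes, complexes and morphisms descends to some $R_0$. It therefore has reductions over $\overline{R/\mathfrak m}$, which are well defined up to isomorphism for almost all $s$ in the sense of this filter. For a subvariety $W$ of a proper scheme over $\CC$, we put
\[
\gamma(W,K):=\limsup_s\gamma(W_s,K_s),
\]
and again extend linearly. The inequality \eqref{push} and its case of equality persist. Moreover $\gamma(W,-)$ is subadditive on triangles, $\gamma(W,K[1])=e^t\gamma(W,K)$, and
\[
\gamma(W,P\otimes K)\le\delta_t(P',P)\,\gamma(W,P'\otimes K)\qquad(P\in\langle P'\rangle).
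\]
Comparison with $G_Y$ on a model $Y$ of $W$ shows that $\gamma$ is finite. For a closed point $w$ we have $\gamma(w,K)=\beta(K,w)$.

\begin{lem}\label{koszul}
Let $s_1,\dots,s_r$ be sections without common zero of an invertible sheaf $L$ on a proper scheme $V$ over a field. Let $\Sigma_j[1]$ be the cone of $s_j:\OO\to L$, and put $\Sigma:=\bigoplus_{j=1}^r\Sigma_1\otimes\dots\otimes\Sigma_{j-1}$. Suppose that each $s_j^{\oplus n}:\OO^{\oplus n}\to L^{\oplus n}$ factors through a locally free sheaf $N$. Then
\[
n\,|\RG(K)|\le|\RG(N\otimes\Sigma\otimes K)|\qquad(K\in\D^b(V)).
\]
\end{lem}
\begin{proof}
The rank of $s_j$ on $H^i(V,K)$ is at most $n^{-1}\dim H^i(V,N\otimes K)$. Hence $|\RG(K)|\le n^{-1}|\RG(N\otimes K)|+|\RG(\Sigma_j\otimes K)|$. Iterate this for $j=1,\dots,r$ and use $\Sigma_1\otimes\dots\otimes\Sigma_r=0$.
\end{proof}

\begin{prop}\label{frob}
For a smooth projective variety $Y$ there is $P\in\Perf(Y)$ such that $|\RG(Y,K)|\le\gamma(Y,P\otimes K)$ for all $K\in\Perf(Y)$.
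\end{prop}
\begin{proof}
Let $k:=\dim Y$ and let $A$ be very ample. For sections $z_0,\dots,z_k$ of $A$ with $z_0\ne0$, put $x_i:=z_i/z_0$ and $dx:=dx_1\wedge\dots\wedge dx_k$. Since $z_0^{2k}dx$ is regular, $z_0^{3k}dx$ is a section of $L:=\omega_Y\otimes A^{3k}$. Choose finitely many non-zero sections of this form without common zero, and let $\Sigma$ be as in Lemma~\ref{koszul}.

Pass to a reduction. For almost all reductions, $|\RG(Y,K)|$ is unchanged. Put $N:=\phi^e_*(A^{kq})$ and let $I,J$ run over $\{0,\dots,q-1\}^k$. The sections $z_0^{kq}x^I$ define a map $\OO^{\oplus q^k}\to N$. Define $N\to L^{\oplus q^k}$ as follows: its $J$-th component is multiplication by the regular section $z_0^{2kq}\prod_ix_i^{q-1-J_i}dx$, followed by the Cartier trace $\phi^e_*\omega_Y\otimes A^{3k}\to L$. The trace of $\prod_ix_i^{I_i+q-1-J_i}dx$ is $dx$ if $I=J$, and zero otherwise. So the composite is multiplication by $z_0^{3k}dx$. Lemma~\ref{koszul} and the projection formula give
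\[
q^k|\RG(K)|\le|\RG(N\otimes\Sigma\otimes K)|=|\RG((A^k\otimes\Sigma\otimes K)^{[q]})|.
\]
Take $P:=A^k\otimes\Sigma$.
\end{proof}

\begin{prop}\label{cut}
Let $V$ be a proper scheme and $E\in\Perf(V)$. There exist a projective scheme $Y$, a morphism $\pi:Y\to V$, an object $Q\in\Perf(Y)$ and a constant $C$ with the following property. For each subvariety $W\subset V$ of dimension $k$ with generic point $w$, there is an effective $(k-1)$-cycle $W'$ on $Y$ such that $\deg W'\le C\deg W$ and
\[
\gamma(W,E\otimes K)\le\beta(E,w)\,\gamma(W,K)+\gamma(W',Q\otimes\pi^*K)\qquad(K\in\Perf(V)).
\]
\end{prop}
\begin{proof}
For $k=0$ take $W'=0$. We use Noetherian induction, taking disjoint unions of the resulting schemes $Y$. It thus suffices to treat the points $w$ in some dense open subset of a given subvariety $Z\subset V$.

Let $\pi:Y\to Z$ be a model and $A$ a very ample invertible sheaf on $Y$. Let $n_i$ be the rank of $\cH^i(\pi^*E)$, and put $E_0:=\bigoplus_i\OO[-i]^{\oplus n_i}$. For $a\gg0$, Serre's theorems give morphisms $E_0\leftarrow E_0\otimes A^{-a}\to\pi^*E$ which are invertible at the generic point. After replacing $A$ by a power, we find $D\in|A|$ outside which both morphisms are invertible and $\pi$ is an open immersion into $Z$. Let $T$ be the cone of either morphism. It is killed by a power of the equation of $D$, so it is a summand of $T\otimes\OO_{nD}$ for some $n$. Hence $T\in\langle\OO_D\otimes G_Y\rangle$.

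Let $w\in Y\setminus D$. By the case of equality in \eqref{push} and by Lemma~\ref{degree}, we may replace $W$ by the closure of $w$ in $Y$. With $K':=G_Y\otimes\pi^*K$, we get
\[
\gamma(W,\pi^*(E\otimes K))\le\beta(E,w)\,\gamma(W,\pi^*K)+C\,\gamma(W,\OO_D\otimes K').
\]
Let $\Sigma$ be attached to sections $z_1,\dots,z_r$ of $A$ without common zero. In a reduction, $\OO_W\otimes\OO_D^{[q]}=\OO_{W\cap qD}$ has a filtration with quotients $\OO_{W\cap D}\otimes A^{-j}$ for $0\le j<q$. Each $z_i^q:\OO\to A^q$ factors through $A^j$. So Lemma~\ref{koszul} gives
\[
|\RG(\OO_{W\cap D}\otimes A^{-j}\otimes K'^{[q]})|\le|\RG(\OO_{W\cap D}\otimes(\Sigma\otimes K')^{[q]})|.
\]
Sum over $j$, divide by $q^k$ and apply \eqref{cycle}. We obtain $\gamma(W,\OO_D\otimes K')\le\gamma(W\cdot D,\Sigma\otimes K')$. Take $W':=W\cdot D$, and let $Q$ be a sum of at least $C$ copies of $\Sigma\otimes G_Y$.
\end{proof}
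Note that $\gamma(W,\OO)=0$ if $\dim W>0$. Taking $K=\OO$ and using induction on $\dim W$, we see that for each $E$ there is $C$ such that
\begin{equation}\label{linear}
\gamma(W,E)\le C\deg W\quad\text{for all subvarieties }W.
\end{equation}

\section{Topological entropy}
\subsection{Dynamical degrees}
Let $g$ be a surjective endomorphism of a proper variety $Z$ of dimension $k$. Choose a model $\pi:Y\to Z$ and a very ample divisor $A$ on $Y$. Let $\Gamma_n\subset Y\times Y$ be the graph of the rational map induced by $g^n$, with projections $p_1,p_2$.
\begin{defn}[cf.\ \cite{DS}]
For $0\le l\le k$, put $\deg_l(g^n):=(p_1^*A^{k-l}\cdot p_2^*A^l)$. The \emph{$l$-th dynamical degree} is $d_l(g):=\lim_n\deg_l(g^n)^{1/n}$. We set $\lambda(g):=\max_ld_l(g)$.
\end{defn}
The limits exist and do not depend on the choices. With respect to the Segre embedding, $\lambda(g)=\lim_n(\deg\Gamma_n)^{1/n}$.
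\begin{lem}\label{restrict}
If $Z'\subset Z$ is a subvariety with $g(Z')=Z'$, then $\lambda(g|_{Z'})\le\lambda(g)$.
\end{lem}
\begin{proof}
Put $T:=\pi^{-1}(Z')\times\pi^{-1}(Z')$. Some component of $\Gamma_n\cap T$ maps onto the graph $\Gamma'_n\subset Z'\times Z'$ of $g^n|_{Z'}$. Cutting it by general hyperplanes, we find a subvariety of $T$ which maps generically finitely onto $\Gamma_n'$. By B\'ezout's inequality, its degree is at most $C\deg\Gamma_n$. Lemma~\ref{degree}, applied to $T\to Z'\times Z'$, gives $\deg\Gamma_n'\le C\deg\Gamma_n$. We may define the degree on a dense open piece of $Z'\times Z'$ by a model of $Z'$, and then $(\deg\Gamma'_n)^{1/n}\to\lambda(g|_{Z'})$.
\end{proof}
For $E\in\Perf(X)$, put $\beta_n(x):=\prod_{j=0}^{n-1}\beta(E,f^j(x))$ and
\begin{equation}\label{Lambda}
\Lambda(f,E):=\sup_{Z,m}\frac1m\log\big(\lambda(f^m|_Z)\,\beta_m(z)\big).
\end{equation}
The supremum is over the subvarieties $Z\subset X$ and integers $m\ge1$ with $f^m(Z)=Z$, and $z$ denotes the generic point of $Z$. The next proof follows the approach to cocycles on Noetherian spaces of Favre \cite{Fav}, Dinh \cite{Din} and Gignac \cite{Gig}.
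\begin{prop}\label{uniform}
For each $\theta>e^{\Lambda(f,E)}$ there is $C$ such that
\[
\beta_n(w)\deg f^n_*W\le C\theta^n\deg W
\]
for all $n\ge0$ and all subvarieties $W\subset X$, where $w$ is the generic point of $W$.
\end{prop}
\begin{proof}
Put $\kappa_n(w):=\beta_n(w)\deg f^n_*W/\deg W$. Then $\kappa_{n+n'}(w)=\kappa_n(w)\kappa_{n'}(f^n(w))$. By Lemma~\ref{degree}, $\kappa_1\le B$ for some $B\ge\theta$. Fix $\theta_0$ with $e^{\Lambda(f,E)}<\theta_0<\theta$.

Let $f^m(Z)=Z$ and use the above notation for $g:=f^m|_Z$. For $w$ in a dense open subset of $Z$ depending on $n$, we have $\beta_{mn}(w)=\beta_{mn}(z)$, and $\pi$ is an isomorphism over $w$ and over $g^n(w)$. If $\widetilde W$ is the closure of $w$ in $Y$, the graph of $g^n|_{\widetilde W}$ is then a component of $\Gamma_n\cap(\widetilde W\times Y)$. By B\'ezout's inequality, $\deg g^n_*W\le C\deg\Gamma_n\deg W$, with $C$ independent of $n$ and $W$. Hence there are an integer $n(z)\ge1$ and a dense open set $U_z\subset Z$ on which $\kappa_{n(z)}\le\theta_0^{n(z)}$.

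Give the set of all points of $X$ the constructible topology. It is compact and Hausdorff, $f$ is continuous, and each $U_z$ is open and closed. In any non-empty subset, a point whose Zariski closure has minimal dimension is isolated. So every non-zero Radon measure has an atom, and therefore every Radon measure is atomic. By Poincar\'e recurrence, an invariant probability measure is carried by countably many periodic points.

Let $\epsilon>0$. We claim that there is a finite union $U$ of sets $U_z$ such that, for $n$ large, every orbit segment of length $n$ has at most $\epsilon n$ points outside $U$. Otherwise, limits of empirical measures give for each $U$ an invariant Radon probability measure $\mu$ with $\mu(U)\le1-\epsilon$. These conditions on $\mu$ are closed and directed, so by compactness one $\mu$ satisfies all of them. This contradicts the previous paragraph.

Cut an orbit segment into blocks, using a block of length $n(z)$ at a point of one of the chosen $U_z$, and a single step elsewhere. For $n$ large this gives $\kappa_n\le\theta_0^n(B/\theta_0)^{\epsilon n+\max n(z)}$. It remains to take $\epsilon$ small.
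\end{proof}

\subsection{Volumes}
Smooth forms and currents on a reduced proper scheme $V$ are defined by local embeddings into affine spaces. Take a finite affine cover with coordinates $z_\alpha$ and a smooth partition of unity $\rho_\alpha$. The map $\iota:=(\rho_\alpha,\rho_\alpha z_\alpha)_\alpha$ embeds $V(\CC)$ into some $\RR^N$, and every smooth function on $V(\CC)$ extends smoothly to $\RR^N$. Since $V(\CC)$ is triangulable, it is a neighbourhood retract. So each of its cohomology classes is represented by a closed form on a neighbourhood in $\RR^N$.

Fix a Hermitian form $\omega$ on $V$, that is, a smooth strictly positive $(1,1)$-form. Put $\vol W:=\int_W\omega^{\dim W}$. A fixed morphism multiplies volumes by at most a constant. The following converse is of a global nature: its local analogue for currents is false \cite{Meo}.
\begin{prop}\label{volume}
Let $Z$ be a proper variety and $\pi:\widetilde Z\to Z$ the blow-up of an ideal $I\ne0$. There is $C$ such that $\vol\widetilde W\le C\vol W$ for every subvariety $W\not\subset V(I)$, where $\widetilde W$ is the strict transform.
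\end{prop}
\begin{proof}
Suppose first that $B:=V(I)_{red}$ is projective. Let $D$ be the exceptional Cartier divisor. Let $H$ be the pull-back to $D_{red}$ of an ample class on $B$, so positive that $A:=H-D|_{D_{red}}$ is ample.

If the statement fails, there are $W_j$ of a fixed dimension $l\ge1$ with $\vol W_j/\vol\widetilde W_j\to0$. A subsequence of $[\widetilde W_j]/\vol\widetilde W_j$ converges to a closed positive current $T\neq0$ with $\langle T,\pi^*\omega^l\rangle=0$. So $T$ is supported on $D_{red}$. The push-forward of a normal current depends only on the restriction of the map to its support (4.1.15 in \cite{Fed}). Hence $T$ is a closed positive current on the projective scheme $D_{red}$, and the numbers $m_i:=\langle T,H^iA^{l-i}\rangle$ are computed by Fubini--Study forms. In particular $m_0>0$ and $m_l=0$.

For $0\le i<l$, extend $H^iA^{l-1-i}$ to a cohomology class on a neighbourhood of $D_{red}$, and multiply it by the class of $D$ in $H^2(\widetilde Z,\widetilde Z\setminus D)$. This gives a class $\xi_i\in H^{2l}(\widetilde Z;\RR)$. Its value on $\widetilde W_j$ is the degree of $H^iA^{l-1-i}$ on the effective cycle $D\cdot\widetilde W_j$ (Section~19.1 in \cite{Ful}), which is non-negative. Its restriction to $D_{red}$ is $(H-A)H^iA^{l-1-i}$. In the limit we get $m_{i+1}-m_i=\langle T,\xi_i\rangle\ge0$. Thus $m_0\le m_l$, a contradiction.

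In general, we use induction on $\dim B$. By (F3), there is an ideal $J\subset\OO_Z$ such that $V(J)\cap B$ is nowhere dense in $B$ and the blow-up of $B$ along $J$ is projective. By the Artin--Rees lemma, after replacing $J$ by a power we have $I\cap J^n\subset IJ^{n-1}$ for all $n\ge1$. Put $K:=I+J$. Since $K^n=IK^{n-1}+J^n$, we get $I\cap K^n=IK^{n-1}$. On the blow-up $Z_1$ of $K$, write $I\OO_{Z_1}=I_1\cdot K\OO_{Z_1}$. Then
\[
V(I_1)=\Proj\bigoplus_nK^n/IK^{n-1}=\Proj\bigoplus_n(K^n+I)/I
\]
is the blow-up of $V(I)$ along $J$, so its reduction is projective. The statement holds for $Z_1\to Z$ by induction, and for the blow-up $Z_2\to Z_1$ of $I_1$ by the first case. Since $I\OO_{Z_2}$ is invertible, $Z_2$ dominates $\widetilde Z$, and the statement follows.
\end{proof}

\subsection{Entropy and pressure}
Let $r(f)\ge1$ be the spectral radius of $f^*$ on $H^\bullet(X(\CC);\CC)$.
\begin{prop}\label{yomdin}
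We have $\log r(f)\le h_{top}(f)<\infty$.
\end{prop}
\begin{proof}
Via $\iota$, the map $f$ extends to a compactly supported smooth map $\RR^N\to\RR^N$, and so to a smooth self-map $\tilde f$ of the sphere $S^N$. In particular $h_{top}(f)<\infty$.

Yomdin's local estimate (\cite{Yom}, see also \cite{Gro2}) states the following. For a $C^\infty$ simplex $\sigma$ and $\eta>0$, there is $\epsilon>0$ such that the part of $\sigma$ lying in any Bowen $(n,\epsilon)$-ball is mapped by $\tilde f^n$ to volume at most $Ce^{\eta n}$, counted with multiplicity. Now $X(\CC)$ is covered by $Ce^{(h_{top}(f)+\eta)n}$ such balls. So if $\sigma$ lies in $X(\CC)$, the volume of $f^n\sigma$ grows at exponential rate at most $h_{top}(f)$.

Every homology class of $X(\CC)$ is represented by such simplices. Indeed, by cohomological descent \cite{Del}, homology is computed by the total complex of smooth singular chains of a smooth proper hypercovering $Y_\bullet\to X$, and the augmentation sends a total cycle to the image of its component on $Y_0$. Integrating closed forms over the iterates of these cycles gives the claim.
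\end{proof}
\begin{defn}
For $E\in\Perf(X)$, the \emph{pressure} of the upper semicontinuous potential $\log\beta(E,-):X(\CC)\to[-\infty,\infty)$ is
\[
P_{top}(f,E):=\sup_\mu\Big(h_\mu(f)+\int\log\beta(E,x)\,d\mu(x)\Big).
\]
Here $\mu$ runs over the invariant Borel probability measures on $X(\CC)$, and $h_\mu$ is the measure-theoretic entropy.
\end{defn}
By the variational principle (see \cite{Wal}), $P_{top}(f,\OO_X)=h_{top}(f)$.
\begin{prop}\label{ds}
We have $P_{top}(f,E)\le\Lambda(f,E)$.
\end{prop}
\begin{proof}
By ergodic decomposition, it suffices to consider an ergodic $\mu$. Let $Z$ be a subvariety of minimal dimension with $\mu(Z)>0$. The subvarieties $Z_j:=f^j(Z)$ have measure at least $\mu(Z)$, and distinct ones meet in null sets. So there are finitely many of them, and we may assume that $Z$ is periodic, of exact period $m$. By ergodicity, $\mu=\frac1m\sum_{j<m}\mu_j$, where $\mu_j$ is an $f^m$-invariant probability measure on $Z_j$ which charges no proper subvariety. It follows that $\int\log\beta(E,x)\,d\mu=\frac1m\log\beta_m(z_j)$ for the generic point $z_j$ of any $Z_j$.

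The measure $\mu_j$ lifts to a model $Y$ of $Z_j$, and then to the closure in $Y(\CC)^{\mathbb N}$ of the set of very general orbits of the rational map induced by $f^m$. By the theorem of Dinh--Sibony (Th\'eor\`eme~1 in \cite{DS}; \cite{Gro1} for curves), the shift on this closure has topological entropy at most $\log\lambda(f^m|_{Z_j})$. So $h_{\mu_j}(f^m)\le\log\lambda(f^m|_{Z_j})$. Since $mh_\mu(f)$ is the average of the numbers $h_{\mu_j}(f^m)$, the claim follows.
\end{proof}

\section{Results}
\subsection{Entropy and spectral radii}
Our main theorem is the following.
\begin{thm}\label{main1}
Let $f$ be an endomorphism of a non-empty proper scheme $X$ over $\CC$. For every $t\in\RR$, the functor $\LL f^*$ on $\Perf(X)$ satisfies
\[
h_t(\LL f^*)=h_{top}(f)=\log r(f).
\]
If $X$ is a variety and $f$ is surjective, this number is also $\log\max_ld_l(f)$.
\end{thm}
For smooth $X$, let $\N(X)$ be the numerical Grothendieck group and $[\LL f^*]$ the induced endomorphism of it.
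\begin{thm}\label{main2}
If $X$ is a smooth proper variety over $\CC$ and $f$ is surjective, then
\[
h_{cat}(f)=\log\rho(H\!H_\bullet(\LL f^*))=\log\rho([\LL f^*]).
\]
\end{thm}
\begin{rem}
If $H\!H_\bullet(\LL f^*)$ is invertible, then $f^*$ is non-zero on $H^d(X,\Omega^d_X)$, so $f$ is surjective. Thus Conjecture~5.3 in \cite{KT} holds for all pull-back functors. We make no claim about numerical Grothendieck groups of singular schemes.
\end{rem}
\subsection{Entropy and pressure}
\begin{thm}\label{main3}
Let $f$ be an endomorphism of a non-empty proper scheme $X$ over $\CC$, let $E\in\Perf(X)$, and put $F:=E\otimes^\LL\LL f^*(-)$. For every $t\in\RR$,
\[
h_t(F)=P_{top}(f,E)=\Lambda(f,E).
\]
\end{thm}
\begin{rem}
If $E$ is locally free of rank $n$, then $h_t(F)=h_{top}(f)+\log n$. If $f$ is the identity, then $h_t(F)=\log\max_x\beta(E,x)$. In general the dominant periodic subvariety changes with $t$. For example, $X=\PP^1$, $f(z)=z^2$ and $E=\OO\oplus\OO_0[1]$ give
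\[
h_t(F)=\log\max\{2,\ 1+e^t+e^{2t}\}.
\]
\end{rem}

\section{Proofs}
\subsection{The categorical entropy}
\begin{prop}\label{cat}
For $F=E\otimes f^*(-)$ we have $h_t(F)=\Lambda(f,E)$.
\end{prop}
\begin{proof}
Note that $F^n=E_n\otimes(f^n)^*(-)$, where $E_n:=\bigotimes_{j<n}(f^j)^*E$ and $\beta(E_n,x)=\beta_n(x)$.

\smallskip
\emph{The lower bound.}
Consider a term of \eqref{Lambda} with $\beta_m(z)>0$. Replacing $F$ by $F^m$, we may assume $m=1$. Use the notation of Section~4.1 for $g:=f|_Z$, and fix $l$. Let $W,V\subset Y$ be very general linear sections, of dimension $l$ and of codimension $l$ respectively. Choose $P\in\Perf(X)$ with support $\pi(V)$ (Lemma~3.4 in \cite{Tho}).

Let $Y_n\subset Y$ be a dense open set on which $\pi^*E_n$ has locally free cohomology sheaves, and which $f^n\pi$ maps into the locus over which $\pi$ is an isomorphism. By Bertini's theorem, for every $n$ the set $\Gamma_n\cap(W\times V)$ consists of $\deg_l(g^n)$ points lying over $Y_n$. They give distinct isolated points of the support of $(\pi^*F^nP)|_W$.

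Near each of these points, $\pi^*E_n$ is a direct sum of shifts of $\OO$. The complex $((f^n\pi)^*P)|_W$ is non-zero there, and its cohomology has finite length and lies in degrees bounded independently of $n$. Hence
\[
|\RG(X,\pi_*\OO_W\otimes F^nP)|\ge c\,\beta(E,z)^n\deg_l(g^n)
\]
with $c>0$. By \eqref{easy}, $h_t(F)\ge\log(\beta(E,z)\,d_l(g))$.

\smallskip
\emph{The upper bound.}
We prove the following by induction on $k$, the case $k=-1$ being empty. For every morphism $g:V\to X$ from a proper scheme, every $P\in\Perf(V)$ and every $\theta>e^{\Lambda(f,E)}$, there is $C$ such that
\begin{equation}\label{claim}
\gamma(W,P\otimes g^*F^nG)\le C\theta^n\deg W
\end{equation}
for all $n\ge0$ and all effective $k$-cycles $W$ on $V$.

We may assume that $W$ is a subvariety. Proposition~\ref{cut} for $(V,P)$, the inequality \eqref{push} and the induction hypothesis bound the left hand side by
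\[
C\gamma(g_*W,F^nG)+C\theta^n\deg W.
\]
By Lemma~\ref{degree}, it remains to treat $V=X$, $g={\rm id}$ and $P=\OO_X$. Apply Proposition~\ref{cut} to $(X,E)$ and $K=f^*F^{n-1}G$. By \eqref{push} and the induction hypothesis for the morphism $f\pi$,
\[
\gamma(W,F^nG)\le\beta(E,w)\,\gamma(f_*W,F^{n-1}G)+C\theta^{n-1}\deg W.
\]
The cycle $f_*W$ is a multiple of $f(W)$, possibly zero, so we can iterate. Using \eqref{linear} and Proposition~\ref{uniform}, we get
\begin{align*}
\gamma(W,F^nG)&\le\beta_n(w)\,\gamma(f^n_*W,G)+C\sum_{j<n}\theta^{n-1-j}\beta_j(w)\deg f^j_*W\\
&\le C(n+1)\theta^n\deg W.
\end{align*}
Since $\theta>e^{\Lambda(f,E)}$ is arbitrary, \eqref{claim} follows.

Now take $\pi:Y\to X$ and $S$ as in Proposition~\ref{complexity}. Proposition~\ref{frob} and \eqref{claim}, applied to each component of $Y$, give $|\RG(Y,S\otimes\pi^*F^nG)|\le C\theta^n$. The cohomology sheaves of $F^nG$ lie in an interval of length $O(n)$. So Proposition~\ref{complexity} yields $\delta_t(G,F^nG)\le Cn^C\theta^n$, and $h_t(F)\le\log\theta$.
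\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
By Proposition~\ref{cat}, $h_t(\LL f^*)=\Lambda(f,\OO_X)$. If $X$ is a variety and $f$ is surjective, this number is $\log\lambda(f)$ by Lemma~\ref{restrict}. Propositions~\ref{yomdin} and~\ref{ds} give
\[
\log r(f)\le h_{top}(f)\le\Lambda(f,\OO_X).
\]
It remains to show that $\Lambda(f,\OO_X)\le\log r(f)$. We may assume that $X$ is reduced.

Fix a Hermitian form $\omega$ on $X$. For a morphism $g:Y\to X$ from a smooth projective variety of dimension $\ge l$, with a K\"ahler form $\omega_Y$, put
\[
a_n(g,l):=\int_Y(f^ng)^*\omega^l\wedge\omega_Y^{\dim Y-l},\qquad v_l:=\sup_g\limsup_{n\to\infty}a_n(g,l)^{1/n}.
\]
Then $v_{d+1}=0$. We shall prove
\begin{equation}\label{two}
\Lambda(f,\OO_X)\le\log\max_lv_l,\qquad v_l\le\max\{r(f),v_{l+1}\}.
\end{equation}
The second inequality gives $v_l\le r(f)$ by descending induction, so \eqref{two} implies the theorem.

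\smallskip
\emph{The first inequality.}
Let $f^m(Z)=Z$ and use the notation of Section~4.1 for $f^m|_Z$. By (F3) and Proposition~\ref{volume}, we have $\deg V\le C\vol\pi(V)$ for all subvarieties $V\subset Y$ not contained in a fixed proper closed subset. Let $W\subset Y$ be a very general linear section of dimension $l$. The estimate applies to the components of $p_{2*}p_1^{-1}(W)$, and gives
\[
\deg_l(f^{mn}|_Z)=\deg p_{2*}p_1^{-1}(W)\le C\int_W(f^{mn}\pi)^*\omega^l.
\]
Since $W$ is smooth and projective, $d_l(f^m|_Z)\le v_l^m$.

\smallskip
\emph{The second inequality.}
Fix $\theta>\max\{r(f),v_{l+1}\}$. Let $Y'\xrightarrow{a}Y\xrightarrow{g}X$ be morphisms with $Y'$ and $Y$ smooth and projective, possibly disconnected. Let $\sigma'$ and $\sigma$ be smooth closed forms of bidimension $(l,l)$ on $Y'$ and $Y$, with $a_*[\sigma']=[\sigma]$ in $H_{2l}(Y;\CC)$. We claim that
\begin{equation}\label{error}
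\int_{Y'}\sigma'\wedge(f^nga)^*\omega^l-\int_Y\sigma\wedge(f^ng)^*\omega^l=O(\theta^n).
\end{equation}
The graph of $a$ has a Green form of logarithmic type (Theorem~1.3.5 in \cite{GS}). Thus its current of integration differs from a smooth closed form by $dd^c$ of the push-forward of a form on a smooth projective modification $\widetilde Y$ of $Y'\times Y$. The coefficients of the latter form are $O(1+|\log\|s\||)$, where $s$ is the equation of a normal crossing divisor. Multiply by $\sigma'$, push forward to $Y$, and use the $dd^c$-lemma. We get
\[
a_*\sigma'-\sigma=dd^c(\xi_0+p_*\xi_1).
\]
Here $p:\widetilde Y\to Y$ is the projection, $\xi_0$ is smooth on $Y$, and $\xi_1$ is a form on $\widetilde Y$ with coefficients $O(1+|\log\|s\||)$.

By Stokes' formula, the left hand side of \eqref{error} is, up to sign, the pairing of $\xi_0+p_*\xi_1$ with $(f^ng)^*dd^c(\omega^l)$. For $C$ large, the forms $C\omega^{l+1}\pm dd^c(\omega^l)$ are strongly positive. So the contribution of $\xi_0$ is $O(\theta^n)$, since $\theta>v_{l+1}$. On each component of $\widetilde Y$, the contribution of $\xi_1$ is at most
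\[
C\int(1+|\log\|s\||)\,(f^ngp)^*\omega^{l+1}\wedge\omega_{\widetilde Y}^{\dim\widetilde Y-l-1}.
\]
We have $f^*\omega\le B\omega$ for some $B$, so the form $(f^ngp)^*\omega^{l+1}$ is $O(B^{(l+1)n})$. For a large constant $M$, the integral over $\{\|s\|<e^{-Mn}\}$ is therefore bounded. The integral over the complement is at most $Cn\,a_n(gp,l+1)=O(\theta^n)$. As $\theta>1$, this proves \eqref{error}.

Now let $g:Y\to X$ be as in the definition of $v_l$. Let $\sum_{j=0}^Nc_jT^j$ be the characteristic polynomial of $f_*$ on $H_{2l}(X(\CC);\CC)$. Let $Y_0$ be the disjoint union of $N+1$ copies of $Y$ and of models of the irreducible components of $X$. Define a surjection $g_0:Y_0\to X$ by using $f^jg$ on the $j$-th copy. Let $\sigma$ be the form equal to $c_j\omega_Y^{\dim Y-l}$ on the $j$-th copy and to zero elsewhere. By the Cayley--Hamilton theorem, $g_{0*}[\sigma]=0$.

Choose a surjection $(a,b):Y_1\to Y_0\times_XY_0$ with $Y_1$ smooth and projective. By a theorem of Deligne (8.2.5 in \cite{Del}), the sequence
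\[
H_{2l}(Y_1;\CC)\xrightarrow{a_*-b_*}H_{2l}(Y_0;\CC)\xrightarrow{g_{0*}}H_{2l}(X(\CC);\CC)
\]
is exact. The first map respects Hodge types. So $[\sigma]=a_*[\sigma']-b_*[\sigma']$ for a smooth closed form $\sigma'$ of bidimension $(l,l)$. Write $\sigma=\sigma_a-\sigma_b$ with smooth representatives $\sigma_a,\sigma_b$ of these two classes. Apply \eqref{error} to $a$ and to $b$, and subtract. Since $g_0a=g_0b$, the integrals over $Y_1$ cancel, and we obtain
\[
\sum_{j=0}^Nc_j\,a_{n+j}(g,l)=\int_{Y_0}\sigma\wedge(f^ng_0)^*\omega^l=O(\theta^n).
\]
All roots of the characteristic polynomial have modulus less than $\theta$. Hence $a_n(g,l)=O(\theta^n)$, and $v_l\le\theta$. This proves \eqref{two}.
\qed

\subsection{Proof of Theorem~\ref{main2}}
The Hochschild--Kostant--Rosenberg isomorphism commutes with pull-backs, and the Hodge to de Rham spectral sequence degenerates for smooth proper varieties. So $\rho(H\!H_\bullet(\LL f^*))=r(f)$. By the Riemann--Roch theorem, $\N(X)_\QQ$ is the space of cycles modulo numerical equivalence, which is a subquotient of $H^\bullet(X(\CC);\QQ)$. So $\rho([\LL f^*])\le r(f)$. By Theorem~\ref{main1}, it remains to show that $\rho([\LL f^*])\ge\lambda(f)$.

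Since $f_*f^*=\deg f$, both $f^*$ and $f_*$ are bijective on rational cohomology. No curve in $X$ is homologous to zero: the complement of an affine open set meeting the curve is a divisor of positive degree on it. Hence $f$ contracts no curve, so it is finite.

By a theorem of W\l odarczyk \cite{Wlo} (see also Theorem~1 in \cite{Ben}), $X$ has only finitely many maximal quasi-projective open subsets $U_i$. Each $f^{-1}(U_i)$ is quasi-projective, so it lies in some $U_{\tau(i)}$. If $\tau(i)=\tau(j)$, then $f^{-1}(U_i\cup U_j)$ is quasi-projective. Then so is $U_i\cup U_j$ (6.6.2 in \cite{EGA}), and $i=j$. Thus $\tau$ is a permutation. Replacing $f$ by an iterate, we may assume that the reduced subscheme $Z:=X\setminus U_1$ satisfies $f(Z)\subset Z$.

An immersion of $U_1$ into a projective space is given by a linear system in $|L|$ with base locus in $Z$, for some divisor $L$ on $X$. Choose a model $\pi:Y\to X$ on which the base ideal and the ideal of $Z$ define effective Cartier divisors $B$ and $B_0$. Then $\pi^*L=M+B$ with $M$ nef and big, and $B\le cB_0$. Use the notation of Section~4.1 for $f$. Since $\pi p_2=f^n\pi p_1$ and $f^n(Z)\subset Z$, we have
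\begin{equation}\label{monotone}
p_1^*B_0\le p_2^*B_0\quad\text{on }\Gamma_n.
\end{equation}

Let $l$ be the largest index with $d_l(f)=\lambda(f)$, and put $u_n:=(p_2^*A^l\cdot p_1^*\pi^*L^{d-l})$. A multiple of $M$ is linearly equivalent to $A$ plus an effective divisor. Replacing one factor at a time, we get
\[
(p_2^*A^l\cdot p_1^*M^{d-l})\ge c\deg_l(f^n)
\]
with $c>0$. If $l=d$, the left hand side is $u_n$. If $l<d$, write $M$ and $\pi^*L$ as differences of ample divisors. Using \eqref{monotone}, we find
\begin{align*}
|u_n-(p_2^*A^l\cdot p_1^*M^{d-l})|
&\le C\,(p_1^*B_0\cdot p_2^*A^l\cdot p_1^*A^{d-l-1})\\
&\le C\,(p_2^*B_0\cdot p_2^*A^l\cdot p_1^*A^{d-l-1})\le C\deg_{l+1}(f^n).
\end{align*}
Since $d_{l+1}(f)<\lambda(f)$, in both cases $\limsup_n|u_n|^{1/n}\ge\lambda(f)$.

Put $\alpha:=c_1(L)^{d-l}$. We have $\alpha=(\deg f)^{-n}(f^n)^*f^n_*\alpha$, and $p_2$ has degree $(\deg f)^n$. Therefore
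\[
u_n=\int_YA^l\cup\pi^*f^n_*\alpha=\int_X(f^*)^n(\pi_*A^l)\cup\alpha.
\]
This is a matrix coefficient of $(f^*)^n$ on cycles modulo numerical equivalence. Hence $\rho([\LL f^*])\ge\lambda(f)$.
\qed

\subsection{Proof of Theorem~\ref{main3}}
By Propositions~\ref{cat} and~\ref{ds}, only $P_{top}(f,E)\ge\Lambda(f,E)$ remains. Let $f^m(Z)=Z$ and $\epsilon>0$. By Theorem~\ref{main1} for $f^m|_Z$ and the variational principle, there is an $f^m$-invariant probability measure $\nu$ on $Z(\CC)$ with
\[
h_\nu(f^m)\ge\log\lambda(f^m|_Z)-\epsilon.
\]
Put $\mu:=\frac1m\sum_{j<m}f^j_*\nu$. For the map $f^m$, each of the measures $\nu$ and $f^j_*\nu$ defines a factor of the system defined by the other. So $h_\mu(f)=\frac1mh_\nu(f^m)$. By semicontinuity, $\beta_m\ge\beta_m(z)$ on $Z$. Thus
\[
h_\mu(f)+\int\log\beta(E,x)\,d\mu\ge\frac1m\log\big(\lambda(f^m|_Z)\beta_m(z)\big)-\frac\epsilon m,
\]
and the theorem follows.
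\qed

\end{document}
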